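# Ergodicity and Conservation Laws for a State-Dependent Polling Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 1-limited polling model is considered in which the server is routed by one stochastic matrix after a service and by another after finding a queue empty. The flow conditions of Fayolle and Lasgouttes are shown to be sufficient for ergodicity, as these authors conjectured. Their formulas for the mean queue length and waiting time, which need rotational symmetry and a mirror condition, are extended to a pseudo-conservation law that only requires one explicit matrix to be symmetrizable. For irreducible routing matrices, this requirement cannot be dropped. In particular, without the mirror condition, no finite number of moments of the input determines the mean queue length of a rotationally symmetric system. Two-sided bounds are given in that case.

## 1 Introduction

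A single taxi works a town with $N$ ranks. If somebody is waiting at the rank it has just reached, it takes one passenger to a destination drawn from a stochastic matrix $P$. Otherwise it drives on empty, following a second matrix $\tilde P$. In queueing terms, this is a 1-limited polling system with state-dependent routing. Two questions arise: when does the taxi keep up with demand, and how long do passengers wait?

For state-independent routing, ergodicity criteria are due to Borovkov and Schassberger [3] and to Fricker and Jaïbi [13]. Pseudo-conservation laws, which evaluate a weighted sum of the mean waiting times, were given by Boxma and Groenendijk [4] and by Boxma and Weststrate [5]. For state-dependent routing, Schassberger [17] found a necessary condition for ergodicity, sufficient in some special cases, and Foss and Last [11, 12] treated exhaustive service and greedy routing. Adaptive rules with limited service are delicate: Chernova, Foss and Kim [6] showed that the stability region may then depend on the whole service time distribution. Srinivasan [19] derived cycle times, stability conditions and conservation laws for a model with two routing matrices. As reported in [9], his waiting time results do not cover state-dependent routing.

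The closest work is that of Fayolle and Lasgouttes [9]. They obtained necessary conditions for ergodicity, proved them sufficient when $P=\tilde P$, and conjectured that they are always sufficient. Their main theorem computes the mean queue length, and from it the mean waiting time. It assumes ergodicity, finite second moments of all the variables involved, rotational symmetry, and the *mirror condition*
$$(I-P)(I-\tilde P^\top)=(I-P^\top)(I-\tilde P).\tag{1.1}$$

We prove the following.

* The conjecture holds, under first moment assumptions only (Theorem 4.1). Ergodicity and finiteness of the mean queue length thus become conclusions rather than hypotheses.
* The main theorem of [9] extends to a pseudo-conservation law with arbitrary arrival rates and no rotational symmetry (Corollary 5.2 and Theorem 6.1).
* For irreducible routing matrices, and in a range of loads that includes every ergodic rotationally symmetric system, there are no other such laws (Theorem 5.3). Hence (1.1) cannot be removed from the theorem of [9]. Theorem 6.2 gives bounds that hold without it.

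Several of our tools are standard: fluid limits [7, 8, 16], multi-step drift criteria [10, 15], quadratic test functions [2, 14], and perturbation through the Poisson equation [18]. The main new ingredient is a maximum principle, which produces a piecewise linear Lyapunov function for any pair $(P,\tilde P)$.

Section 2 describes the model, and Section 3 introduces the matrix on which the results rest. Section 4 deals with ergodicity, Section 5 with queue lengths and Section 6 with waiting times. The theorems of the last two sections are proved in the Appendix.

## 2 Description of the model

Let $\mathcal S=\{1,\dots,N\}$, with $N\ge2$. Queue contents and rates are row vectors. We write $e_i$ for the unit vectors, $\mathbf 1=(1,\dots,1)$ and $|x|=\sum_i|x_i|$. Inequalities between vectors are componentwise.

At the $n$-th polling instant, the server is at $S(n)$ and the queue contents are $X(n)$. Suppose that $S(n)=i$.

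* If $X_i(n)>0$, the next move is *loaded*, and $(S(n+1),X(n+1)-X(n))$ is an independent copy of a pair $(J_i,B_i-e_i)$.
* If $X_i(n)=0$, the move is *empty*, and a pair $(\tilde J_i,\tilde B_i)$ is used instead.

Here $\mathbb P(J_i=j)=p_{ij}$ and $\mathbb P(\tilde J_i=j)=\tilde p_{ij}$. The arrival vectors $B_i,\tilde B_i\in\mathbb Z_+^N$ may depend on the destination and have dependent components. As in [9],
$$\mathbb EB_i=\tau_i\lambda,\qquad \mathbb E\tilde B_i=\tilde\tau_i\lambda ,$$
where $\lambda>0$ is the vector of arrival rates and $\tau,\tilde\tau>0$ are the *column* vectors of mean durations of the moves. Also as in [9], the Markov chain $\mathcal L=(S,X)$ is assumed irreducible on $\mathcal S\times\mathbb Z_+^N$. Ergodic means positive recurrent.

Put $\tau(n)=\tau_{S(n)}$ if move $n$ is loaded and $\tau(n)=\tilde\tau_{S(n)}$ otherwise, and let $t(n)=\sum_{k<n}\tau(k)$. Let $L_j(n)$ be the number of empty moves from $j$ among the first $n$ moves.

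In the *compound Poisson model*, the moves have durations $T_i,\tilde T_i$, which may depend on the destination and have means $\tau_i,\tilde\tau_i$. Independently, batches equal to $b\in\mathbb Z_+^N$ arrive at rate $\Lambda(b)$, where $\Lambda$ is a finite measure.

The system is *rotationally symmetric* if its transition law is invariant under the relabelling $i\mapsto i+1 \pmod N$. In the compound Poisson model, we require this of $\Lambda$ and of the joint laws of durations and destinations.

## 3 The flows of the server

We begin with an elementary fact.

**Lemma 3.1.** *If $U_0$ and $U_1$ have the same law and $U_1-U_0$ is integrable, then $\mathbb E(U_1-U_0)=0$.*

*Proof.* Truncate both variables to $[-k,k]$. The difference of the truncations has mean zero and is dominated by $|U_1-U_0|$. Let $k\to\infty$. ∎

For the rest of this section, $\tilde P$ has exactly one essential class $\mathcal C$. Let $\nu$ be the row vector with $\nu\tilde P=\nu$ and $\nu\tilde\tau=1$. It is positive on $\mathcal C$ and zero elsewhere. The kernel of $I-\tilde P$ consists of the constant columns, and its range consists of the columns annihilated by $\nu$. So there is a unique matrix $G$ with
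$$(I-\tilde P)G=\tilde\tau\nu-I,\qquad G_{jj}=0\quad(j\in\mathcal S).$$
Write $G_i$ for its $i$-th row, and define
$$M=\tau\nu-(I-P)G,\qquad \eta=\nu-\lambda M,\qquad Y(n)=X(n)M+G_{S(n)}.\tag{3.1}$$
The matrix $M$ does not depend on the arrival rates.

**Lemma 3.2.** *We have*
$$M(I-\tilde P)=I-P,\qquad M\tilde\tau=\tau,\tag{3.2}$$
*and $\eta$ is the unique solution of*
$$\lambda(I-P)+\eta(I-\tilde P)=0,\qquad \lambda\tau+\eta\tilde\tau=1.\tag{3.3}$$
*Moreover,*
$$Y(n)=Y(0)+L(n)-t(n)\eta+Z(n),\tag{3.4}$$
*where $Z$ is a martingale. Each increment of $Z$ is a centred function of the pair drawn for that move, and the function depends only on the origin and type of the move.*

*Proof.* The matrix $I-\tilde P$ annihilates both $G(I-\tilde P)+I$ and $G\tilde\tau$. Their columns are therefore constant, so $I-P$ annihilates them too. This gives (3.2), and (3.3) follows. The difference of two solutions of (3.3) is a multiple of $\nu$ annihilating $\tilde\tau$, hence zero.

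The mean increment of $Y$ in a loaded move from $i$ is
$$(\tau_i\lambda-e_i)M-((I-P)G)_i=-\tau_i\eta .$$
In an empty move it is $\tilde\tau_i\lambda M-((I-\tilde P)G)_i=e_i-\tilde\tau_i\eta$. ∎

If $\mathcal L$ is ergodic, let $\bar\tau$ be the stationary mean of $\tau(0)$. Lemma 3.1, applied to $X$ and to $Y$, gives
$$\mathbb P(S=j,\,X_j>0)=\bar\tau\lambda_j,\qquad \mathbb P(S=j,\,X_j=0)=\bar\tau\eta_j.\tag{3.5}$$
This is the result of [9, Section 3] in other notation. With $F=\bar\tau(\lambda+\eta)$, (3.3) becomes the linear system given there for the law $F$ of the position of the server.

The necessary conditions of [9] are
$$\sum_i\lambda_i(\tau_i-\tilde\tau_i)<1,\qquad \lambda_j\bar\tau<F_j\quad(j\in\mathcal S).\tag{3.6}$$
For a probability vector $F$, they force $\bar\tau>0$ and then $\eta>0$. Conversely, $\eta>0$ implies (3.6), because $\lambda\tau=1-\eta\tilde\tau<1$.

When $\tilde P$ is irreducible, these objects have a simple meaning. Let $h_{ij}$ be the mean time needed to go from $i$ to $j$ by empty moves, with $h_{jj}=0$. The first-step equations show that $G_{ij}=h_{ij}\nu_j$. Hence $M_{ij}=\Delta_{ij}\nu_j$ and $\eta_j=(1-\rho_j)\nu_j$, where
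$$\Delta_{ij}=\tau_i+\sum_kp_{ik}h_{kj}-h_{ij},\qquad \rho_j=\sum_i\lambda_i\Delta_{ij}.\tag{3.7}$$
Thus $\Delta_{ij}$ is the mean *detour* that a passenger boarding at $i$ imposes on the way to $j$. It may be negative.

## 4 Conditions for ergodicity

**Theorem 4.1.** *The chain $\mathcal L$ is ergodic if and only if $\tilde P$ has exactly one essential class and $\eta>0$. For irreducible $\tilde P$, the criterion reads*
$$\sum_i\lambda_i\Delta_{ij}<1\quad\text{for all }j\in\mathcal S.$$
*If $\tilde P$ has one essential class and some $\eta_j$ is negative, then $\liminf|X(n)|/n>0$ almost surely.*

We construct $\mathcal L$ from $2N$ independent i.i.d. sequences, one for each origin and type of move. Let $A(n)$ be the vector of arrivals during the first $n$ moves, and set
$$\omega(n)=\max_{k\le n}\bigl(|Z(k)|+|A(k)-t(k)\lambda|\bigr).$$
Both $Z(k)$ and $A(k)-t(k)\lambda$ are sums of $2N$ centred random walks, each evaluated at an index at most $k$. By the strong law, $\omega(n)/n\to0$ almost surely, uniformly in the initial state.

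### 4.1 Necessary condition

Suppose that $\mathcal L$ is ergodic and stationary. Let $f$ be a column vector with $\tilde Pf=f$, and put
$$U(n)=f_{S(n)}-X(n)(I-P)f.$$
For both types of move, the conditional mean increment of $U$ is $-\tau(n)\lambda(I-P)f$. Lemma 3.1 gives $\lambda(I-P)f=0$, so this conditional mean vanishes.

Now apply Lemma 3.1 to $\sqrt{1+U^2}$. The function $u\mapsto\sqrt{1+u^2}$ is Lipschitz and strictly convex, so Jensen's inequality forces $U(1)=U(0)$ almost surely. By irreducibility, $f_s-x(I-P)f$ does not depend on $(s,x)$. Taking $x=0$ shows that $f$ is constant. Thus $\tilde P$ has only one essential class, and (3.5) gives $\eta>0$.

If $\eta_j<0$, then (3.4) gives $Y_j(n)\ge|\eta_j|\,t(n)-o(n)$ almost surely. This proves the last assertion of the theorem.

### 4.2 Sufficient condition

Let $\mathcal I=\mathcal S\setminus\mathcal C$ be the set of inessential stations. The restriction of $\tilde P$ to $\mathcal I$ has spectral radius less than one, so there are numbers $a_j\ge1$ with
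$$a_j-\sum_{i\in\mathcal I}a_i\tilde p_{ij}=1\qquad(j\in\mathcal I).$$
Define
$$\Phi_0(x)=\max_{j\in\mathcal I}\frac{(xM)_j}{a_j},\qquad \Phi(x)=\max_{j\in\mathcal C}\frac{(xM)_j}{\nu_j},$$
with $\Phi_0=0$ if $\mathcal I$ is empty. The following maximum principle is the key step.

**Lemma 4.2.** *Let $x\ge0$ and $x\ne0$.*

*(a) If $\Phi_0(x)>0$, then $x_j>0$ for every $j$ attaining the maximum in $\Phi_0(x)$.*

*(b) If $\Phi_0(x)\le0$, then $z=\Phi(x)\nu-xM$ is nonnegative, $\Phi(x)\ge x\tau>0$, and some station $j$ satisfies $z_j=0<x_j$.*

*Proof.* (a) No transition of $\tilde P$ leads from $\mathcal C$ to $j$. By (3.2),
$$x_j\ge(x(I-P))_j=(xM)_j-\sum_{i\in\mathcal I}(xM)_i\tilde p_{ij}\ge\Phi_0(x)\Bigl(a_j-\sum_{i\in\mathcal I}a_i\tilde p_{ij}\Bigr)>0 .$$

(b) By definition, $z\ge0$ and $z$ vanishes somewhere on $\mathcal C$. From (3.2) we get $\Phi(x)-x\tau=z\tilde\tau\ge0$ and
$$x+z=xP+z\tilde P.\tag{4.1}$$
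Suppose that no station satisfies $z_j=0<x_j$. Then $\mathcal A=\{i:z_i>0\}$ contains the support of $x$, so it is nonempty. For $j\notin\mathcal A$, the $j$-th coordinate of the left side of (4.1) is zero. Hence $\tilde p_{ij}=0$ for all $i\in\mathcal A$. So $\mathcal A$ is closed for $\tilde P$ and must contain $\mathcal C$. This is impossible, since $z$ vanishes somewhere on $\mathcal C$. ∎

Let $\tau_*$ and $\tau^*$ be the smallest and largest of the numbers $\tau_i,\tilde\tau_i$.

**Lemma 4.3.** *Assume $\eta>0$. There is an integer $u_0\ge1$ with the following property. Let $x,l,t$ be Lipschitz functions on $[0,u_0]$, with $x\ge0$ and $|x(0)|=1$. Suppose that, almost everywhere,*
$$\dot xM=\dot l-\dot t\eta,\qquad \dot x\le\dot t\lambda,\qquad \tau_*\le\dot t\le\tau^*,\qquad \dot l_j=0\ \text{ whenever }x_j>0.$$
*Then $x(u_0)=0$.*

*Proof.* We only consider times at which these relations hold and $\Phi_0(x)$ and $\Phi(x)$ are differentiable. We use the fact that a nonnegative function has zero derivative at any interior zero where it is differentiable.

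Suppose that $\Phi_0(x)>0$, with the maximum attained at $j$. The nonnegative function $a_j\Phi_0(x)-(xM)_j$ vanishes at this time, and $x_j>0$ by Lemma 4.2(a). Therefore
$$a_j\frac{d}{du}\Phi_0(x)=(\dot xM)_j=-\dot t\eta_j .$$
So $\Phi_0(x)$ decreases at a rate bounded below whenever it is positive. There is thus a time $u_1$, independent of the path, after which $\Phi_0(x)\le0$. Also $|x(u_1)|\le1+u_1\tau^*|\lambda|$.

At a later time with $x\neq0$, take $j$ as in Lemma 4.2(b). Then $\dot z_j=0$, that is,
$$\nu_j\frac{d}{du}\Phi(x)=-\dot t\eta_j<0.$$
Hence $j\in\mathcal C$, and $\Phi(x)$ decreases at rate at least $\tau_*\min_{k\in\mathcal C}\eta_k/\nu_k$. After $u_1$, the function $\Phi(x)$ is positive when $x\ne0$ and zero when $x=0$. It therefore reaches zero within a time independent of the path, and stays there. ∎

The case $p=1$ of the next proposition completes the proof of Theorem 4.1. The passage from fluid paths to moments follows Dai and Meyn [8].

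**Proposition 4.4.** *Assume that $\tilde P$ has one essential class, that $\eta>0$, and that the arrival vectors have finite moments of integer order $p\ge1$. Then $\mathcal L$ is ergodic, and $\mathbb E|X|^{p-1}<\infty$ in the stationary regime. The hitting time $\theta$ of any fixed state satisfies*
$$\mathbb E_{s,x}\sum_{n<\theta}(1+|X(n)|)^{p-1}\le C(1+|x|^p).\tag{4.2}$$
*For fixed $P,\tilde P,\tau,\tilde\tau,\lambda$, the bound on $\mathbb E|X|^{p-1}$ is uniform over arrival laws with uniformly bounded moments of order $p+1$.*

*Proof.* Write $r=|X(0)|$. We claim that for each $\varepsilon>0$ there are $\delta>0$ and $r_1$ such that, on every trajectory,
$$r\ge r_1\ \text{ and }\ \omega(u_0r)\le\delta r\quad\Longrightarrow\quad|X(u_0r)|\le\varepsilon r.$$
Otherwise there are trajectories with $r\to\infty$, $\omega(u_0r)=o(r)$ and $|X(u_0r)|>\varepsilon r$. Rescale space and time by $r$. The processes $t$ and $L$, and the numbers of customers served, have bounded increments. Along a subsequence, their rescaled versions converge uniformly to Lipschitz functions. So does the rescaled $X$, because $A-t\lambda=o(r)$.

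If a limiting coordinate $x_j$ is positive on a closed interval, then $L_j$ is constant on the corresponding interval for large $r$. Together with (3.4), this shows that the limit satisfies the hypotheses of Lemma 4.3. But $|x(u_0)|\ge\varepsilon$, a contradiction.

Thus $|X(u_0r)|/r\to0$ in probability as $r\to\infty$, uniformly in the initial state. Next, $|X(n)|\le r+|A(n)|$. The variables $(|A(n)|/n)^p$ are uniformly integrable, since by convexity they are dominated by averages of i.i.d. integrable variables. Hence, for some $r_0\ge1$,
$$\mathbb E|X(u_0r)|^p\le r^p/2\qquad(r\ge r_0).$$
Put $n(x)=u_0|x|$ if $|x|\ge r_0$, and $n(x)=1$ otherwise. For suitable constants,
$$\mathbb E_{s,x}\Bigl[C_1|X(n(x))|^p+\sum_{n<n(x)}(1+|X(n)|)^{p-1}\Bigr]\le C_1|x|^p+C_2\mathbf 1_{\{|x|<r_0\}}.\tag{4.3}$$

Iterate (4.3) until $|X|<r_0$. This bounds by $C_1|x|^p$ the expected sum in (4.2), taken up to the entrance time of the finite set $\{|x|<r_0\}$. For $p=1$, that set has finite mean return times, so $\mathcal L$ is ergodic.

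Iterating (4.3) $k$ times gives
$$\sum_{n<k}\mathbb E_{s,x}(1+|X(n)|)^{p-1}\le C_1|x|^p+C_2k.$$
By Fatou's lemma, the stationary mean of $(1+|X|)^{p-1}$ is at most $C_2$. The left side of (4.2) is then finite for every initial state, hence bounded on $\{|x|<r_0\}$. This proves (4.2).

Finally, under a common bound on the moments of order $p+1$, Doob's inequality makes the convergence in probability of $\omega(n)/n$ uniform. The uniform integrability also holds over the whole family. So $r_0,C_1,C_2$ can be chosen uniformly. ∎

### 4.3 Remarks and problems

1. For irreducible $\tilde P$, the Lyapunov function is $\Phi(x)=\max_j(x\Delta)_j$. It can be read as the time needed to clear a large backlog $x$ when arrivals are stopped. In this it resembles the maximal dater of Baccelli and Foss [1], although no monotonicity is used.

2. In fact the stability region need not be monotone. Take $N=2$, unit durations, $p_{12}=p_{21}=1$ and $\tilde p_{ij}=1/2$. Then $\Delta_{11}=\Delta_{22}=3$ and $\Delta_{12}=\Delta_{21}=-1$. The system is ergodic for $\lambda=(0.4,0.4)$ and transient for $\lambda=(0.4,0.1)$.

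3. When $\tilde P$ has several essential classes, correlated batches were left open in [9]. Theorem 4.1 shows that they never make an irreducible system ergodic.

4. If $\min_j\eta_j=0$, the chain is not ergodic. We do not decide between null recurrence and transience in that case.

## 5 The first moment of the queue length

From now on, the conditions of Theorem 4.1 hold, the chain is stationary, and the arrival vectors have finite second moments. By Proposition 4.4, $\mathbb E|X|<\infty$. Set $\xi=X(1)-X(0)$ and
$$\bar X=\frac{\mathbb E[\tau(0)X(0)]}{\bar\tau},\qquad m_{ij}=\frac{\mathbb E[X_j;\,S=i,\,X_i=0]}{\bar\tau}.$$
The law of $(\xi,S(1))$ is explicit. Indeed, by (3.5),
$$\frac{\mathbb E\varphi(\xi,S(1))}{\bar\tau}=\sum_i\bigl[\lambda_i\,\mathbb E\varphi(B_i-e_i,J_i)+\eta_i\,\mathbb E\varphi(\tilde B_i,\tilde J_i)\bigr].\tag{5.1}$$

The quantities studied in [9] are determined by $\bar X$. Lemma 3.1, applied to $X_j^2$, gives
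$$\mathbb E[X_j\mid S=j]=\frac{\lambda_j\bar X_j+\mathbb E\xi_j^2/(2\bar\tau)}{\lambda_j+\eta_j}.\tag{5.2}$$
Under rotational symmetry, the same lemma applied to $|X|^2$ evaluates $\mathbb E[|X|;X_S>0]$ in terms of $\bar X$. With the definition of $\bar X$, this yields
$$\mathbb EX_j=\bar X_j+\frac{1-\tau_1/\tilde\tau_1}{2N}\,\mathbb E\Bigl(\sum_k\xi_k\Bigr)^2.\tag{5.3}$$

For a real $N\times N$ matrix $D$, define
$$\Gamma(D)=\frac1{\bar\tau}\,\mathbb E\Bigl[\tfrac12\,\xi MD\xi^\top+G_{S(1)}D\xi^\top\Bigr].$$
By (5.1), $\Gamma(D)$ is explicit in terms of the routing matrices and the first two moments of the arrival vectors given the destination.

**Theorem 5.1.** *If $MD$ is symmetric, then*
$$\eta D\bar X^\top=\Gamma(D)+\sum_{i\ne j}D_{ij}m_{ij}.$$

*Proof.* See Appendix A.1. ∎

The unknowns $m_{ij}$ disappear when $D$ is diagonal.

**Corollary 5.2 (pseudo-conservation law).** *If $D$ is diagonal and $MD$ is symmetric, then*
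$$\sum_j\eta_jD_{jj}\bar X_j=\Gamma(D).$$

Under rotational symmetry, $M$ is symmetric exactly when (1.1) holds (see Section 6.1), and the $\bar X_j$ are all equal. Taking $D=I$ and using (5.2) and (5.3), we recover the mean queue lengths of [9].

We now turn to the converse. For irreducible $P$, let $\gamma$ be defined by $\gamma P=\gamma$ and $\gamma\tau=1$. It is the vector of visit rates when all queues are saturated.

**Theorem 5.3.** *Consider the compound Poisson model with $P$ and $\tilde P$ irreducible and with bounded durations. Suppose that $\Lambda$ charges every point of $\mathbb Z_+^N$ and has moments of all orders, that $\eta>0$, and that $\lambda<\gamma$. For each $w\in\mathbb R^N$, exactly one of the following holds.*

*(a) There is a diagonal $D$ such that $w=\eta D$ and $MD$ is symmetric. Then $w\bar X^\top=\Gamma(D)$.*

*(b) For every $q\ge2$, one can change the value of $w\bar X^\top$ by modifying $\Lambda$ at finitely many points, while keeping all its mixed moments of order at most $q$.*

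*If the system is rotationally symmetric and $w=\mathbf 1$, the modification in (b) can be chosen to preserve the symmetry.*

*Proof.* See Appendix A.2. ∎

The hypothesis $\lambda<\gamma$ holds at light loads, and in every ergodic rotationally symmetric system. The modification in (b) uses batches spread over several stations, as the queue length theorem of [9] allows. We have not proved the dichotomy within the class of independent arrival streams, or for reducible $P$.

## 6 The mean waiting time of a customer

Consider the compound Poisson model, where the durations and $\Lambda$ have finite second moments and each queue is served in order of arrival. Let $W_j$ be the mean time between the arrival of a customer at $j$ and that customer's boarding. Put
$$\bar r=\frac12\sum_i\bigl(\lambda_i\mathbb ET_i^2+\eta_i\mathbb E\tilde T_i^2\bigr),\qquad \beta_{ij}=\sum_b\Lambda(b)(b_ib_j-\delta_{ij}b_i),$$
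$$\bar G=\sum_i\bigl(\lambda_i\mathbb E[T_iG_{J_i}]+\eta_i\mathbb E[\tilde T_iG_{\tilde J_i}]\bigr).$$
Here $\bar r$ is the mean residual duration of the move in progress. For irreducible $\tilde P$, the number $\bar h_j=\bar G_j/\nu_j$ is the mean time needed to reach $j$ by empty moves once that move has ended.

**Theorem 6.1.** *If $MD$ is symmetric, then*
$$\sum_j(\eta D)_j\lambda_jW_j=(\bar r\nu+\bar G)D\lambda^\top+\frac12\sum_{i,j}\beta_{ij}(MD)_{ij}+\sum_{i\ne j}D_{ij}(m_{ij}-\lambda_jG_{ji}).\tag{6.1}$$
*In particular, if $\tilde P$ is irreducible and $\Delta_{ij}d_j=\Delta_{ji}d_i$ for all $i,j$, then*
$$\sum_jd_j\lambda_j(1-\rho_j)W_j=\sum_jd_j\lambda_j(\bar r+\bar h_j)+\frac12\sum_{i,j}\beta_{ij}\Delta_{ij}d_j.\tag{6.2}$$

*Proof.* See Appendix A.1. ∎

### 6.1 Models with a pseudo-conservation law

Let $\tilde P$ be irreducible. In each of the following cases, (6.2) holds throughout the stability region.

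*Two stations.* For any routing matrices, one may take $d=(\Delta_{12},\Delta_{21})$. If both entries vanish, any $d$ will do.

*Markovian routing with Bernoulli service.* If $I-P=\operatorname{diag}(\alpha)(I-\tilde P)$, then
$$\Delta_{ij}=\tau_i-\alpha_i\tilde\tau_i+\alpha_i\delta_{ij}/\nu_j ,$$
and $d_j=\tau_j-\alpha_j\tilde\tau_j$ is suitable. This is the setting of the classical laws [4, 5]. The value $\alpha_j=1$ gives 1-limited service and $\alpha_j=0$ gives exhaustive service.

*Doubly stochastic routing.* Let $P$ and $\tilde P$ be doubly stochastic, and let $\tau_i$ and $\tilde\tau_i$ be independent of $i$. All row and column sums of $M$ then equal $\tau_1/\tilde\tau_1$. By (3.2),
$$(I-\tilde P)^\top M(I-\tilde P)=(I-\tilde P)^\top(I-P).$$
So $M$ is symmetric if and only if the right side is, and then $d=\mathbf 1$ is suitable. For circulant matrices, this condition is (1.1). It also holds when $\tilde p_{ij}=1/N$ and $P$ is any symmetric stochastic matrix.

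### 6.2 Rotational symmetry without the mirror condition

Let the system be rotationally symmetric, with $\tilde P$ irreducible. In this subsection, $\lambda,\tau,\tilde\tau,W$ denote the common scalar values, and $\rho=N\lambda\tau$. Since $\eta_j=(1-\rho)/(N\tilde\tau)$, the system is ergodic if and only if $\rho<1$.

For $1\le k<N$, let $\mu_k$ and $\tilde\mu_k$ be the eigenvalues of $P$ and $\tilde P$ on the $k$-th nonconstant Fourier vector. The matrices $M$ and $G$ are circulant, with corresponding eigenvalues
$$M_k=\frac{1-\mu_k}{1-\tilde\mu_k}\qquad\text{and}\qquad-\frac1{1-\tilde\mu_k}.$$
As $G$ has zero trace, its row sums equal $k_*=\sum_{k<N}(1-\tilde\mu_k)^{-1}$. Define
$$W_0=\frac1{1-\rho}\Bigl(\bar r+\tilde\tau k_*+\frac{\tilde\tau}{2\lambda}\sum_{i,j}\beta_{ij}M_{ij}\Bigr),\qquad \kappa=\sum_{k<N,\ M_k\ne0}\frac{|\operatorname{Im}M_k|}{|M_k|}.$$
For independent arrival streams, $W_0$ is the waiting time formula of [9]. The number $\kappa$ depends only on the routing matrices, and vanishes exactly when (1.1) holds.

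**Theorem 6.2.** *Let $\rho<1$.*

*(a) We have*
$$|W-W_0|\le\kappa\Bigl(W+\frac{\tilde\tau k_*}{1-\rho}\Bigr).$$
*In particular, for independent arrival streams and $\kappa<1$,*
$$\frac{1-\kappa}{1+\kappa}\,W_0\le W\le\frac{1+\kappa}{1-\kappa}\,W_0 .$$

*(b) If $P$ is irreducible, then, whatever the value of $\kappa$,*
$$\frac{\bar r}{1-\rho}\le W\le\bar r+C\,\frac{1+\mathbb E|B_1|^2+\mathbb E|\tilde B_1|^2}{\lambda(1-\rho)},$$
*where $C$ depends only on $P,\tilde P,\tau,\tilde\tau$.*

*(c) Let $P$ be irreducible and $\kappa>0$, and let $\Lambda$ and the durations be as in Theorem 5.3. Then none of $W$, $\mathbb E[X_j\mid S=j]$ and $\mathbb EX_j$ is determined by finitely many moments of $\Lambda$.*

*Proof.* See Appendix A.3. ∎

The equality $W=W_0$ can fail even for independent Poisson streams of single customers. Take $N=3$, unit durations, $p_{ij}=1/3$ and $\tilde p_{i,i+1}=1$. Then
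$$W_0=\frac{3}{2(1-3\lambda)}=\frac32+\frac92\lambda+O(\lambda^2),\qquad(\Delta_{13},\Delta_{23},\Delta_{33})=(0,1,2).$$
Tag a customer at station 3, and let $n_i$ be the number of boardings at $i$ during that customer's wait. During the wait, the mean increment of $n+h_{S(n),3}$ is $\Delta_{i3}$ in a loaded move from $i$ and zero in an empty move. The move in progress on arrival has mean residual duration $1/2$ and a uniform destination. Optional stopping therefore gives
$$W=\tfrac32+\mathbb En_2+2\,\mathbb En_3 .$$
Since Poisson arrivals see time averages, Little's formula gives $\mathbb En_3=\lambda W\ge3\lambda/2$.

Whenever $X\ne0$, a boarding occurs within three polling instants, so $\mathbb P(X\ne0)\le9\lambda$. Thus, with probability $1-O(\lambda)$, the system was empty three steps before the end of the move in progress. A server circulating empty passes station 2 during the wait with probability $2/3$. A customer has arrived there since its previous visit with probability $3\lambda+O(\lambda^2)$. Hence $\mathbb En_2\ge2\lambda-O(\lambda^2)$, and
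$$W\ge\tfrac32+5\lambda-O(\lambda^2)>W_0$$
for small $\lambda$.

## Appendix: proofs of the results of Sections 5 and 6

### A.1 The conservation laws

*Proof of Theorem 5.1.* Put $Q=MD$ and $V(s,x)=\frac12xQx^\top+G_sDx^\top$. Since $Q$ is symmetric, the increment of $V$ in the first move is
$$(Y(1)-Y(0))\,D\,X(0)^\top+\tfrac12\xi Q\xi^\top+G_{S(1)}D\xi^\top .$$
It is integrable because $\mathbb E|X|<\infty$, so it has mean zero by Lemma 3.1. By (3.4), the first term has mean
$$\bar\tau\sum_{i,j}D_{ij}m_{ij}-\bar\tau\,\eta D\bar X^\top .$$
The other two have total mean $\bar\tau\Gamma(D)$. It remains to note that $m_{ii}=0$. ∎

*Proof of Theorem 6.1.* Integrate the number of customers waiting at $j$ over one move. Little's formula and (3.5) give
$$\lambda_jW_j=\bar X_j-\lambda_j\tau_j+\lambda_j\bar r.\tag{A.1}$$
Given the duration $T$ and destination of a move, the arrival vector has mean $T\lambda$ and second moment matrix $T^2\lambda^\top\lambda+T(\beta+\operatorname{diag}\lambda)$. With $Q=MD$, it follows from (5.1) and $\lambda\tau+\eta\tilde\tau=1$ that
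$$\Gamma(D)=\bar r\lambda Q\lambda^\top+\frac12\sum_{i,j}\beta_{ij}Q_{ij}+\bar GD\lambda^\top+\sum_j\lambda_j\bigl[Q_{jj}-\tau_j(\lambda Q)_j-(PGD)_{jj}\bigr].$$
By (3.1), $\lambda Q=(\nu-\eta)D$ and $Q-PGD=\tau\nu D-GD$. The bracket therefore equals $\tau_j(\eta D)_j-(GD)_{jj}$. Substituting this and (A.1) in Theorem 5.1 gives (6.1). For (6.2), take $D=\operatorname{diag}(d_j/\nu_j)$. ∎

### A.2 The converse

*Proof of Theorem 5.3.* Alternative (a) excludes (b), since $\Gamma(D)$ depends on $\Lambda$ only through its first two moments. We assume that (b) fails for some $q$ and prove (a).

**Step 1: perturbing the input.** Let $K$ be the transition kernel of $\mathcal L$ and $\pi$ its stationary law. Define $c$ by
$$c(S(n),X(n))=\tau(n)\,w(X(n)-\bar X)^\top ,$$
so that $\pi c=0$. Let $f(s,x)$ be the expected sum of $c$ before the chain hits a fixed state. Using $\pi c=0$ and (4.2), we have
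$$f=c+Kf,\qquad |f(s,x)|\le C(1+|x|^2).\tag{A.2}$$

Let $\sigma$ be a finitely supported signed measure on $\mathbb Z_+^N$ that annihilates all polynomials of degree at most $q$. For small $\varepsilon$, the measure $\Lambda+\varepsilon\sigma$ is positive and has the same moments as $\Lambda$ up to order $q$. Mark the corresponding objects with a subscript $\varepsilon$.

By Proposition 4.4, the laws $\pi_\varepsilon$ have uniformly bounded third moments. Any limit point as $\varepsilon\to0$ is invariant for $K$. Hence $\pi_\varepsilon\varphi\to\pi\varphi$ whenever $\varphi=O(1+|x|^2)$.

For a move of duration $T$, the perturbation convolves the law of the arrival vector with the convolution exponential of $\varepsilon T\sigma$. Since $T$ is bounded, this exponential is $\delta_0+\varepsilon T\sigma+O(\varepsilon^2)$ in the $\ell^1$ norm with weight $(1+|b|)^2$. Consequently,
$$(K_\varepsilon-K)f(s,x)=\varepsilon\sum_b\sigma(b)\,\mathbb E_{s,x}\bigl[Tf(S(1),X(1)+b)\bigr]+O\bigl(\varepsilon^2(1+|x|^2)\bigr).$$
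The perturbation leaves $\bar\tau$ unchanged, and (A.2) gives
$$\pi_\varepsilon(K_\varepsilon-K)f=\pi_\varepsilon c=\bar\tau\,w(\bar X_\varepsilon-\bar X)^\top .$$
Therefore
$$\frac{d}{d\varepsilon}\,w\bar X_\varepsilon^\top\Big|_{\varepsilon=0}=\sum_b\sigma(b)\psi(b),\qquad \psi(b)=\sum_{s,x}\hat\pi(s,x)f(s,x+b).\tag{A.3}$$
Here $\hat\pi$ is the stationary law of $(S(1),X(1))$ weighted by $T/\bar\tau$. It is a probability law with moments of all orders.

Since (b) fails, (A.3) vanishes for every such $\sigma$. By linear algebra, $\psi$ is a polynomial. As $\psi(b)=O(1+|b|^2)$, we may write
$$\psi(b)=\tfrac12bQb^\top+\text{an affine function},\qquad Q=Q^\top.\tag{A.4}$$

In the rotationally symmetric case with $w=\mathbf 1$, replace $f$ by its average over rotations. Then $\psi$ is rotation invariant, and averaging $\sigma$ over rotations does not change the sum in (A.3). So (A.4) follows even if only symmetric modifications are allowed.

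**Step 2: renewals far from the origin.** Let $\mathcal J$ be either empty or a singleton $\{j\}$. Consider an auxiliary chain in which every move from a station outside $\mathcal J$ is loaded, the corresponding coordinates of $X$ being allowed to become negative. If $\mathcal J$ is empty, a *renewal* is a visit to $s_0=1$. Otherwise it is a visit to $s_0=j$ that finds $j$ empty.

The number of steps between renewals has moments of all orders, and so does the number of steps to the first renewal from the initial law $\hat\pi$. Indeed, the excursions of the server from $s_0$ have geometric tails, because $P$ is irreducible. When $\mathcal J=\{j\}$, an excursion starting with a loaded move changes $X_j$ by $\lambda_j/\gamma_j-1<0$ on average. We are then waiting for the first passage of a random walk with negative drift, whose steps and initial position have moments of all orders.

Let $\zeta,\Theta$ be the increments of $X,t$ between two renewals. Let $\zeta_0,\Theta_0$ be the values of $X,t$ at the first renewal from $\hat\pi$, taken independent of $(\zeta,\Theta)$. These variables have moments of all orders, and $\zeta,\zeta_0$ vanish on $\mathcal J$. Put $f_0=f(s_0,\cdot)$. Extend $f_0$ to $\mathbb Z^N$ by zero, and $\psi$ by (A.4).

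Fix a small $\delta>0$ and let $b$ tend to infinity in the cone
$$b_k=0\quad(k\in\mathcal J),\qquad b_k\ge\delta|b|\quad(k\notin\mathcal J).$$
If $b$ is added to the initial queue contents, the true chain agrees with the translated auxiliary chain for $\lfloor\delta|b|\rfloor$ steps. Apply (A.2) up to the earlier of that time and the renewal. The probability that the renewal comes later decays faster than any power of $|b|$. By the Cauchy–Schwarz inequality, this event contributes $O(1)$. Thus
$$f_0(b)=\mathbb Ef_0(b+\zeta)+(\mathbb E\Theta)\,wb^\top+O(1),$$
$$\psi(b)=\mathbb Ef_0(b+\zeta_0)+(\mathbb E\Theta_0)\,wb^\top+O(1).$$

Use the second relation at $b$ and at $b+\zeta$, and the first at $b+\zeta_0$. These points lie in the cone with parameter $\delta/2$, except on an event whose contribution is again $O(1)$. We obtain
$$\psi(b)-\mathbb E\psi(b+\zeta)=\mathbb E\bigl[f_0(b+\zeta_0)-f_0(b+\zeta_0+\zeta)\bigr]+O(1)=(\mathbb E\Theta)\,wb^\top+O(1).$$
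By (A.4), the left side is $-(\mathbb E\zeta)Qb^\top+O(1)$. Hence
$$\bigl((\mathbb E\zeta)Q+(\mathbb E\Theta)w\bigr)_k=0\qquad(k\notin\mathcal J).\tag{A.5}$$

**Step 3: identifying $D$.** The matrix $M$ is invertible. Indeed, if $xM=0$, then $xP=x$ and $x\tau=0$ by (3.2), so $x=0$. Put $D=M^{-1}Q$.

Identity (3.4) also holds for the auxiliary chain. Optional stopping between two renewals gives
$$(\mathbb E\zeta)M=e_{\mathcal J}-(\mathbb E\Theta)\eta,$$
where $e_\emptyset=0$ and $e_{\{j\}}=e_j$. For $\mathcal J=\emptyset$, (A.5) now reads $w=\eta D$. For $\mathcal J=\{j\}$, it then reads $D_{jk}=0$ for all $k\ne j$. So $D$ is diagonal and $MD=Q$ is symmetric, which is (a). ∎

### A.3 The rotationally symmetric case

*Proof of Theorem 6.2.* First take $D=\mathbf 1^\top\mathbf 1$ in (6.1). This is allowed, since $MD=(\tau/\tilde\tau)D$. The terms containing $k_*$ cancel, leaving
$$0\le\sum_{i,j}m_{ij}=\frac{N\lambda}{\tilde\tau}\bigl((1-\rho)W-\bar r\bigr)-\frac{\tau}{2\tilde\tau}\sum_{i,j}\beta_{ij}\le\frac{N\lambda(1-\rho)}{\tilde\tau}\,W.\tag{A.6}$$
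This already gives the lower bound in (b).

**Part (a).** Let $D$ be the real circulant matrix with eigenvalue $\operatorname{Re}M_k/M_k$ when $M_k\ne0$, and eigenvalue $1$ on the remaining Fourier vectors, including the constant one. Then $MD=(M+M^\top)/2$. Fourier inversion gives $|D_{ij}|\le\kappa/N$ for $i\neq j$. Equation (6.1) becomes
$$\frac{\lambda(1-\rho)}{\tilde\tau}(W-W_0)=\sum_{i\ne j}D_{ij}(m_{ij}-\lambda G_{ji}).$$
The entries of $G$ are nonnegative and sum to $Nk_*$, so (A.6) gives the first inequality. For independent streams, $\beta$ is diagonal. Since $M_{jj}=\nu_j\Delta_{jj}>0$, we then have $\tilde\tau k_*/(1-\rho)\le W_0$, and the second assertion follows.

**Part (b).** Let $H$ and $\tilde H$ be the largest mean numbers of steps needed to go from one station to another under the stochastic matrices $P^\top$ and $\tilde P^\top$. Dynkin's formula gives, for any row vector $y$,
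$$y_i-y_j\le H\max_{k\ne j}\,(y(I-P))_k^+,\tag{A.7}$$
and likewise with $\tilde H$ and $\tilde P$. Circulant matrices commute, so
$$Y(I-\tilde P)=X(I-P)-e_S+\mathbf 1/N .$$
The average of the coordinates of $Y$ is $(\tau|X|/\tilde\tau+k_*)/N$. Set
$$k_1=\tau H/\tilde\tau+k_*+2\tilde H,\qquad U=Y+k_1Y(I-\tilde P).$$
We claim that
$$U_j\le\tfrac12\max_kU_k\qquad\text{whenever }S=j\text{ and }X_j=0.\tag{A.8}$$

Let $g=\max_k(Y(I-\tilde P))_k$. The coordinates of $X(I-P)$ sum to zero and the $j$-th is nonpositive. Hence $g\ge1/N$ and $U_j\le Y_j$. By (A.7),
$$\max X\le Hg,\qquad \max Y-\min Y\le\tilde Hg .$$
The average of $Y$ is thus at most $(\tau H/\tilde\tau+k_*)g$, so $\max Y\le(k_1-\tilde H)g$. It follows that
$$\max U\ge\min Y+k_1g\ge\max Y+(k_1-\tilde H)g\ge2\max Y\ge2U_j,$$
which proves (A.8).

Now define
$$V(u)=\min_{\chi\in\mathbb R}\Bigl\{\chi^2+\sum_k\bigl((u_k-\chi)^+\bigr)^2\Bigr\}.$$
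The minimizer $\chi(u)$ satisfies $\chi=\sum_k(u_k-\chi)^+$, so $2\chi(u)\ge\max u$. Using the same $\chi$ at $u+v$ gives
$$V(u+v)-V(u)\le2\sum_k(u_k-\chi(u))^+v_k+\|v\|_2^2.\tag{A.9}$$
Exchanging $u$ and $u+v$ shows that the increment of $V(U)$ is integrable.

By (3.4), the conditional mean increment of $U$ is $-\tau(0)\eta$, plus $e_j(I+k_1(I-\tilde P))$ in an empty move from $j$. This extra vector is nonpositive outside coordinate $j$. By (A.8), coordinate $j$ has zero weight in (A.9). Lemma 3.1 therefore yields
$$2\eta_1\,\mathbb E[\tau(0)\chi(U(0))]\le\mathbb E\|U(1)-U(0)\|_2^2 .$$
The vectors $U$ and $Y$ have the same average, so $2\chi(U)\ge\max U\ge\tau|X|/(N\tilde\tau)$. Hence
$$\bar X_1\le\frac{N\tilde\tau^2}{\tau\bar\tau(1-\rho)}\,\mathbb E\|U(1)-U(0)\|_2^2 .$$
We have $\bar\tau\ge\min(\tau,\tilde\tau)$ and $\|U(1)-U(0)\|_2\le C(1+|\xi|)$. The upper bound now follows from (A.1).

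**Part (c).** Here $\gamma=\mathbf 1/(N\tau)$, so $\rho<1$ ensures that Theorem 5.3 applies with $w=\mathbf 1$. If $\mathbf 1=\eta D$ with $D$ diagonal, then $D$ is a nonzero multiple of $I$. Alternative (a) would make $M$ symmetric, contrary to $\kappa>0$. So alternative (b) holds for $\bar X_1$. Formulas (5.2), (5.3) and (A.1) transfer it to the three stated quantities. ∎
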